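\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}

\begin{document}
\title{Dense Gaussian Sensor Networks: A Short Proof of the
Distortion Scaling Law and the Order Optimality of Separation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$ sensors that sample a Gaussian random process on an
interval and report to a collector node over a cooperative Gaussian
multiple access channel with total power $P$. Liu and Ulukus showed
that if the Karhunen-Loeve eigenvalues decay like $k^{-x}$ and some
regularity conditions hold, then over a wide range of powers the
least distortion has order $(\log NP)^{1-x}$, and separate source
and channel coding attains this order. Much of their proof is spent
approximating the eigenvalues of the sampled covariance matrix one
at a time. We replace that analysis by a single inequality for
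concave spectral sums, which follows from Jensen's inequality and
the triangle inequality. This recovers the full theorem, with no
condition on the eigenfunctions, a wider range of powers, and a
smaller constant in the upper bound.
\end{abstract}

\section{Introduction}
When sensors are packed more densely into a fixed region, their
measurements become more redundant and their radios can cooperate
more effectively. A basic question is how accurately such a network
can convey the field that it observes. In the version studied here,
$N$ sensors with total power $P$ take noiseless samples of a
Gaussian process $S(t)$, $0\le t\le T_0$, and a collector node
estimates the whole process in mean square.

Liu and Ulukus \cite{LU}, extending their conference papers
\cite{LUa,LUb}, proved that the minimum distortion is
$\Theta((\log NP)^{1-x})$, where $k^{-x}$ is the decay rate of the
eigenvalues of the process. Their converse combines a cut-set bound
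with reverse water-filling. Their scheme combines multi-terminal
source coding with the amplify-and-forward relaying of Gastpar and
Vetterli \cite{GV}. We keep this architecture. The difficult part of
\cite{LU} is to evaluate the rate and the distortion of the source
code. There, each leading eigenvalue of the process is paired with
its own eigenvalue of the sampled covariance matrix. This calls for
H\"older bounds on the eigenfunctions, near orthogonality of their
samples, and an analysis of eigenvalue clusters. All comparisons
below refer to the preprint \cite{LU}; we have not been able to
consult the journal version \cite{LUj}.

Kashyap et al.\ \cite{KLXL} showed that test-channel noise with
variance proportional to $N$ keeps the sum rate bounded at a fixed
distortion. Their decoder estimates the samples and then interpolates
from the nearest sensor, and ours is of the same kind. Neuhoff and
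Pradhan \cite{NP} analyzed distributed coding of stationary Gaussian
sources in the limit of dense sampling. In the present problem the
process need not be stationary, and the distortion tends to zero
with $N$.

Our observation is that individual eigenvalues are never needed. The
rate and the distortion are both sums of a concave function over the
spectrum. The square root of such a sum can grow by at most a
multiple of the root mean square error made when the process is
replaced by a step function through its samples
(Lemma~\ref{sampling}). The Jensen step in that lemma is the
classical comparison of the spectrum of a matrix with its diagonal,
and the lemma is a relative of Rotfel'd's trace inequality; see
\cite{BH}. The same two sums appear in Gaussian process regression
as the information gain and the effective dimension. Seeger et al.\
\cite{SKF} bound the former for random designs. Janz et al.\
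\cite{JAT} bound both for arbitrary designs, up to constant factors,
using a low-rank approximation with a uniformly small remainder.

The main result is Theorem~\ref{main}. From information theory we
import only three standard results, all also used in \cite{LU}: the
Gaussian distortion-rate function, the Berger-Tung inner bound, and
the coding theorem for the scalar Gaussian channel.

\section{System Model}
Let $S(t)$, $0\le t\le T_0$, be a zero-mean Gaussian process with
continuous autocorrelation $K(t,s)$, and let $\bar K=\max_t K(t,t)$.
There are $N\ge2$ sensors, located at $t_i=(i-1)T_0/(N-1)$. Sensor
$i$ observes the values at $t_i$ of $n$ independent copies
$S^{(1)},\ldots,S^{(n)}$ of the process. The channel is then used
$n$ times. The collector is node $0$, and at time $\ell$ node $j$
receives
\begin{align}
Y_j(\ell)=\sum_{1\le i\le N,\ i\ne j}h_{ij}X_i(\ell)+Z_j(\ell),
\qquad j=0,1,\ldots,N.
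\end{align}
The noises are independent standard Gaussian variables, independent
of the source. The gains are known and satisfy
$0<h_l\le h_{ij}\le h_u$, with $h_l,h_u$ independent of $N$. The
input $X_i(\ell)$ may depend on all the samples of sensor $i$ and on
what it has received before time $\ell$, subject to
\begin{align}
\frac1n\sum_{\ell=1}^nE[X_i(\ell)^2]\le\frac PN,\qquad P=P(N)>0.
\end{align}
From $Y_0(1),\ldots,Y_0(n)$ the collector forms estimates
$\hat S^{(\ell)}$, with distortion
\begin{align}
\frac1{nT_0}\sum_{\ell=1}^nE\|S^{(\ell)}-\hat S^{(\ell)}\|^2,
\end{align}
where $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to
$L^2[0,T_0]$. Let $D^N$ be the infimum of the distortion over all
$n$ and all codes.

Logarithms are natural, $\log^+v=\max(0,\log v)$, and $a\sim b$
means $a/b\to1$. The lower and upper bounds will be governed,
respectively, by
\begin{align}
L=\log(NP),\qquad M=\log\frac{NP^2}{1+P}.
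\end{align}

\section{A Class of Gaussian Processes}
Let $\lambda_0\ge\lambda_1\ge\cdots$ be the Karhunen-Loeve
eigenvalues of $S$, with orthonormal eigenfunctions $\phi_k$. We say
that $S$ belongs to $\mathcal B$ if, for some $x>1$ and
$d,B,\alpha>0$,
\begin{enumerate}
\item $k^x\lambda_k\to d$ as $k\to\infty$;
\item $E(S(t)-S(s))^2\le2B|t-s|^\alpha$ for all $s,t\in[0,T_0]$.
\end{enumerate}
This class contains the class $\mathcal A$ of \cite{LU}, with the
same $x$, $d$ and $\alpha$. Indeed, the first condition there is
$d(k+c_l)^{-x}\le\lambda_k\le d(k-c_u)^{-x}$ for large $k$, where
$d>0$ is implicit in the conclusion. The second is that $K$ is
H\"older continuous with constant $B$ and exponent
$\alpha\in(1/2,1]$. These imply our conditions 1 and 2. The third
condition of \cite{LU}, on the eigenfunctions, is not needed.

One lemma evaluates all the eigenvalue sums that we meet.

\begin{Lem}\label{sums}
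Let $S\in\mathcal B$. Let $f:[0,\infty)\to[0,\infty)$ be continuous
and nondecreasing, with $J(f)=\int_0^\infty f(u^{-x})\,du<\infty$.
If $\theta=d\,m^{-x}$ and $m\to\infty$, then
\begin{align}
\frac1m\sum_kf(\lambda_k/\theta)\to J(f).
\end{align}
\end{Lem}
The proof is in Appendix~\ref{pfsums}. With $c_x=\pi/\sin(\pi/x)$,
the four cases we use are
\begin{align}\label{table}
\begin{array}{c|cccc}
f(v)&\log^+v&\min(1,v)&v/(1+v)&\log(1+v)\\ \hline
J(f)&x&x/(x-1)&c_x/x&c_x
\end{array}
\end{align}
The third entry is Euler's integral $\int_0^\infty(1+u^x)^{-1}du$,
and the fourth follows from it by integration by parts.

\section{A Lower Bound on the Distortion}
\subsection{Arbitrary Gaussian Processes}\label{cutset}
By the Cauchy-Schwarz inequality, the average power of $Y_0$ is at
most $1+h_u^2NP$. The noise $Z_0(\ell)$ is independent of the
source, the past, and the inputs at time $\ell$. Hence the chain
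rule and the Gaussian bound on the differential entropy $h(\cdot)$
give
\begin{align}
I(S^{(1)},\ldots,S^{(n)};Y_0(1),\ldots,Y_0(n))
\le\sum_{\ell=1}^n\big[h(Y_0(\ell))-h(Z_0(\ell))\big]\le nC_u,
\end{align}
where $C_u=\frac12\log(1+h_u^2NP)$. The distortion-rate function of
$S$ is given parametrically by \cite[Section 4.5]{Berger}
\begin{align}\label{water}
R(\theta)=\frac12\sum_k\log^+\frac{\lambda_k}\theta,\qquad
D(\theta)=\frac\theta{T_0}\sum_k\min\Big(1,\frac{\lambda_k}\theta\Big).
\end{align}
By data processing, $D^N\ge D(\theta)$ when $R(\theta)=C_u$.

\subsection{Processes in $\mathcal B$}
Applying Lemma~\ref{sums} to (\ref{water}) gives the converse; see
Appendix~\ref{pflower}.

\begin{Theo}\label{lower}
If $S\in\mathcal B$ and $L\to\infty$, then
\begin{align}
\liminf_{N\to\infty}L^{x-1}D^N\ge\frac d{T_0}\,\frac{x^x}{x-1}.
\end{align}
\end{Theo}

\section{An Upper Bound on the Distortion}
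\subsection{Arbitrary Gaussian Processes}
Cut $[0,T_0]$ into $N$ cells $I_i=[(i-1)T_0/N,\,iT_0/N]$, and note
that $t_i\in I_i$. Define the step process $\tilde S$ and its error
$\delta$ by
\begin{align}
\tilde S=\sum_{i=1}^NS(t_i)\mathbf 1_{I_i},\qquad
\delta^2=E\|S-\tilde S\|^2.
\end{align}
Let $\mu_1,\ldots,\mu_N$ be the eigenvalues of the matrix
$\frac{T_0}N[K(t_i,t_j)]_{i,j}$. The following inequality, proved in
Appendix~\ref{pfsampling}, is all that we need to know about them.

\begin{Lem}\label{sampling}
Let $f$ be concave and nondecreasing on $[0,\infty)$, with
$0\le f(v)\le v$. For every $\theta>0$,
\begin{align}
\Big(\sum_jf(\mu_j/\theta)\Big)^{1/2}\le
\Big(\sum_kf(\lambda_k/\theta)\Big)^{1/2}+\frac\delta{\sqrt\theta}.
\end{align}
\end{Lem}

For source coding we use the inner bound of Berger and Tung
\cite{Berger2,Tung}. Its Gaussian form for many terminals is stated,
for example, in \cite[Theorem 1]{KLXL} and \cite[Theorem 7]{Oohama}.

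\begin{Theo}[Berger-Tung]\label{BT}
Let $V=(V_1,\ldots,V_N)$ be a zero-mean Gaussian vector, and let
$U=V+W$, where $W\sim\mathcal N(0,\sigma^2I)$ is independent of $V$.
Suppose that
\begin{align}\label{region}
\sum_{i\in A}R_i>I(V_A;U_A\mid U_{A^c})
\qquad\text{for every nonempty }A\subseteq\{1,\ldots,N\}.
\end{align}
Then for every $\eta>0$ there is a block code for independent copies
of $V$, in which encoder $i$ sees only component $i$ and has rate at
most $R_i$, whose mean squared error per copy is at most
$\sum_iE(V_i-E[V_i\mid U])^2+\eta$.
\end{Theo}

Define
\begin{align}
F(\theta)=\sum_k\log\Big(1+\frac{\lambda_k}\theta\Big),\qquad
G(\theta)=\sum_k\frac{\lambda_k}{\lambda_k+\theta}.
\end{align}
Theorem~\ref{BT} and two applications of Lemma~\ref{sampling} give
the source code; see Appendix~\ref{pfsource}.

\begin{Lem}\label{source}
For every $\theta>0$ there are $r_1,\ldots,r_N\ge0$ with
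\begin{align}\label{rates}
\sum_ir_i\le\frac12\Big(\sqrt{F(\theta)}+\frac\delta{\sqrt\theta}\Big)^2,
\qquad \max_ir_i\le\frac{\bar KT_0}{2\theta N},
\end{align}
such that, for any rates $R_i>r_i$ and any $\eta>0$, separate
encoding of the samples at these rates reproduces $S$ with
distortion at most $D_a(\theta)+\eta$, where
\begin{align}
D_a(\theta)=\frac\theta{T_0}
\Big(\sqrt{G(\theta)}+\frac{2\delta}{\sqrt\theta}\Big)^2.
\end{align}
\end{Lem}

The rates $r_i$ need not be equal. In \cite{LU} the sum rate is
divided equally, but that point need not lie in the closure of the
region (\ref{region}). For Brownian motion, for instance,
$S(t_1)=0$, and the constraint for $A=\{2,\ldots,N\}$ already takes
up the whole sum rate. We therefore allow unequal time shares in the
relaying scheme of \cite{GV,LU}. Appendix~\ref{pfchannel} proves the
resulting statement.

\begin{Lem}\label{channel}
Let $0<q\le1$, $c_h=h_l^4/(4+8h_u^2)$, and
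\begin{align}
C(q)=\frac14\log\big(1+c_h\,q\,e^M\big).
\end{align}
If $\sum_iR_i<C(q)$ and $\max_iR_i<C(q)/(qN)$, then the sensors can
send messages of rates $R_1,\ldots,R_N$ to the collector, with
maximal error probability tending to zero as $n\to\infty$.
\end{Lem}

\subsection{Processes in $\mathcal B$}
For $S\in\mathcal B$, condition 2 gives
\begin{align}\label{delta}
\delta^2\le2BT_0(T_0/N)^\alpha.
\end{align}
In Appendix~\ref{pfupper} we take $q=\theta$, of order $M^{-x}$, and
concatenate the two codes.

\begin{Theo}\label{upper}
If $S\in\mathcal B$, $M\to\infty$ and $M^{x-1}=o(N^\alpha)$, then
\begin{align}
\limsup_{N\to\infty}M^{x-1}D^N\le\frac d{T_0}\,\frac{2^{x-1}c_x^x}x,
\end{align}
and this bound is achieved by separate source and channel coding.
\end{Theo}

\section{Comparison of the Two Bounds}
\subsection{Order-wise Comparison}
Suppose that $P\ge N^{-1/2+\epsilon}$ for some $\epsilon>0$, and put
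\begin{align}
\nu=\min\Big(\frac\epsilon{1+2\epsilon},\frac14\Big).
\end{align}
Then $L\to\infty$. The hypothesis can be rewritten as
$\log P\ge\frac{2\epsilon-1}{2\epsilon+1}L$. Since
$\frac12\min(1,P)\le P/(1+P)\le1$, it follows that
\begin{align}
4\nu L-\log2\le M\le L.
\end{align}
Theorems~\ref{lower} and \ref{upper} now give the main result.

\begin{Theo}\label{main}
Let $S\in\mathcal B$. Suppose that $P\ge N^{-1/2+\epsilon}$ for all
large $N$ and that $(\log NP)^{x-1}=o(N^\alpha)$. Then
$D^N=\Theta((\log NP)^{1-x})$, and separation achieves this order.
More precisely,
\begin{align}\label{final}
\frac d{T_0}\,\frac{x^x}{x-1}-o(1)\le(\log NP)^{x-1}D^N\le
\frac d{T_0}\,\frac{c_x}x\Big(\frac{c_x}{2\nu}\Big)^{x-1}+o(1).
\end{align}
\end{Theo}

This covers all the powers for which \cite{LU} proves the scaling
law. The hypotheses there are $\lim PN^{1/2-\epsilon}>1$ and
$NP\exp(-N^\rho)\to0$, where $\rho$ is the minimum of three
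exponents, one of which is $(2\alpha-1)/(2(x-1))$. They imply
$P\ge N^{-1/2+\epsilon}$ and $L^{x-1}\le N^{\alpha-1/2}$ for large
$N$. In particular, a constant total power and a constant power per
sensor both give $D^N=\Theta((\log N)^{1-x})$.

If $NP$ stays bounded, then so does $C_u$, and
Section~\ref{cutset} together with the estimate $\hat S=0$ gives
$D^N=\Theta(1)$. As in \cite{LU}, the order of $D^N$ is left
undetermined when $NP\to\infty$ but $P=O(N^{-1/2})$.

\subsection{Comparison of the Constants}
The constants in \cite[Theorems 2 and 6]{LU} involve a parameter
$\kappa<1$, and are strictly weaker than their values at $\kappa=1$.
At $\kappa=1$ the lower constant equals the one in (\ref{final}),
and the upper constant is
\begin{align}
\frac d{T_0}\,\frac x{x-1}\Big(\frac{b_x}{2\nu}\Big)^{x-1},\qquad
b_x=x+\log2+\frac1{x-1}.
\end{align}
Ours is smaller. Indeed, $v/(1+v)<\min(1,v)$ gives $c_x/x<x/(x-1)$
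by (\ref{table}). Bounding $\log(1+v)$ by $v$ for $v\le1$ and by
$\log(2v)$ for $v>1$ gives $c_x<b_x$. Thus (\ref{final}) implies
both explicit bounds of \cite{LU}. For $x=2$ and $\nu=1/4$, the
ratio of the lower to the upper constant rises from
$1/(3+\log2)\approx0.271$ to $4/\pi^2\approx0.405$.

\section{Further Remarks}
The argument of Section~\ref{cutset} uses only the total power of
the sensors, and it remains valid if the collector sends feedback.
Theorem~\ref{main} therefore holds with feedback, and also under a
sum power constraint. Allowing a fixed number $b$ of channel uses
per copy of the process multiplies $C_u$ and $C(q)$ by $b$, and so
multiplies both constants in (\ref{final}) by $b^{1-x}$.

The restriction on large powers cannot be relaxed much. Brownian
motion has $x=2$ and $\alpha=1$, so Theorem~\ref{main} allows
$\log NP=o(N)$. Even with exact knowledge of the samples, the
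collector is left with an independent Brownian bridge between each
pair of adjacent sensors. Hence $D^N\ge T_0/(6(N-1))$, and the
scaling law fails when $(\log NP)/N\to\infty$.

\section{Conclusions}
The scaling law of Liu and Ulukus, and the order optimality of
separation, depend on just two properties of the source: the decay
of its eigenvalues and its mean-square modulus of continuity. The
first enters through a Riemann sum. The second enters through one
inequality that controls both the rate and the distortion of the
distributed source code.

\section{Appendix}
\subsection{Proof of Lemma \ref{sums}}\label{pfsums}
We have
\begin{align}
\frac1m\sum_kf(\lambda_k/\theta)
=\int_0^\infty f\big(m^x\lambda_{\lfloor mu\rfloor}/d\big)\,du.
\end{align}
For each $u>0$, the argument of $f$ tends to $u^{-x}$. It is at most
$au^{-x}$, where $a=\sup_k(k+1)^x\lambda_k/d<\infty$. Since
$\int_0^\infty f(au^{-x})\,du=a^{1/x}J(f)$, dominated convergence
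applies.

\subsection{Proof of Theorem \ref{lower}}\label{pflower}
The function $R(\theta)$ is continuous and nonincreasing, and takes
all values in $[0,\infty)$. Choose $\theta=d\,m^{-x}$ with
$R(\theta)=C_u$. As $C_u\sim L/2\to\infty$, we have $m\to\infty$.
Lemma~\ref{sums} gives $R(\theta)\sim xm/2$, so $m\sim L/x$. It
also gives
\begin{align}
D^N\ge D(\theta)\sim\frac{\theta m}{T_0}\,\frac x{x-1}
\sim\frac d{T_0}\,\frac{x^x}{x-1}\,L^{1-x}.
\end{align}

\subsection{Proof of Lemma \ref{sampling}}\label{pfsampling}
Complete $\{\phi_k\}$ to an orthonormal basis of $L^2[0,T_0]$. Any
added functions have eigenvalue $0$, and since $f(0)=0$ they do not
change $\sum_kf(\lambda_k/\theta)$.

The functions $\sqrt{N/T_0}\,\mathbf 1_{I_i}$ are orthonormal, and
the coordinates of $\tilde S$ along them have covariance matrix
$\frac{T_0}N[K(t_i,t_j)]_{i,j}$. Diagonalizing it, we can write
$\tilde S=\sum_{j=1}^N\xi_j\psi_j$, with orthonormal functions
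$\psi_j$ and uncorrelated coefficients $\xi_j$ of variances $\mu_j$.
Put $w_{jk}=\langle\psi_j,\phi_k\rangle^2$. Then
\begin{align}
\sum_kw_{jk}=1,\qquad\sum_jw_{jk}\le1,\qquad
v_k:=E\langle\tilde S,\phi_k\rangle^2=\sum_jw_{jk}\mu_j.
\end{align}
Jensen's inequality, with any missing weight placed at $0$, gives
\begin{align}\label{jensen}
\sum_jf(\mu_j/\theta)=\sum_k\sum_jw_{jk}f(\mu_j/\theta)
\le\sum_kf(v_k/\theta).
\end{align}

Next put $\delta_k^2=E\langle S-\tilde S,\phi_k\rangle^2$, so that
$\sum_k\delta_k^2=\delta^2$ and
$\sqrt{v_k}\le\sqrt{\lambda_k}+\delta_k$. The function
$g(u)=\sqrt{f(u^2)}$ is nondecreasing. By the assumptions on $f$,
the ratio $g(u)/u$ is nonincreasing and at most $1$. Hence
$g(u+u')\le g(u)+u'$ for $u,u'\ge0$, and therefore
\begin{align}
\sqrt{f(v_k/\theta)}\le\sqrt{f(\lambda_k/\theta)}+\delta_k/\sqrt\theta.
\end{align}
Take the $\ell^2$ norm over $k$ and combine with (\ref{jensen}).

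\subsection{Proof of Lemma \ref{source}}\label{pfsource}
Use Theorem~\ref{BT} with $V_i=S(t_i)$ and $\sigma^2=N\theta/T_0$,
and let
\begin{align}
r_i=h(U_i\mid U_1,\ldots,U_{i-1})-h(W_i)\ge0.
\end{align}
By the chain rule, and because conditioning reduces entropy,
\begin{align}
I(V_A;U_A\mid U_{A^c})=h(U_A\mid U_{A^c})-h(W_A)\le\sum_{i\in A}r_i.
\end{align}
So any rates $R_i>r_i$ satisfy (\ref{region}). Dropping the
conditioning in $r_i$ gives
$r_i\le\frac12\log(1+\bar K/\sigma^2)\le\bar KT_0/(2\theta N)$.

The covariance matrix of $V$ has eigenvalues $\sigma^2\mu_j/\theta$.
In its eigenbasis $U=V+W$ splits into independent scalar channels,
so
\begin{align}
\sum_ir_i&=h(U)-h(W)=\frac12\sum_j\log\Big(1+\frac{\mu_j}\theta\Big),
\label{sumrate}\\
\frac{T_0}N\sum_iE(V_i-E[V_i\mid U])^2
&=\theta\sum_j\frac{\mu_j}{\mu_j+\theta}.\label{mmse}
\end{align}
Lemma~\ref{sampling} with $f(v)=\log(1+v)$ turns (\ref{sumrate})
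into the first bound in (\ref{rates}). With $f(v)=v/(1+v)$, it shows
that (\ref{mmse}) is at most $(\sqrt{\theta G(\theta)}+\delta)^2$.

The decoder outputs the step function whose value on $I_i$ is its
estimate of $V_i$. The mean squared $L^2$ distance from this output
to $\tilde S$ is at most (\ref{mmse}), up to an arbitrarily small
excess. By the triangle inequality, the root mean square distance to
$S$ is at most $\sqrt{\theta G(\theta)}+2\delta=\sqrt{T_0D_a(\theta)}$,
again up to an arbitrarily small excess.

\subsection{Proof of Lemma \ref{channel}}\label{pfchannel}
Choose $\tau_i$ with $R_i/C(q)<\tau_i\le1/(qN)$ and
$\sum_i\tau_i\le1$. Group the channel uses into consecutive pairs,
and give $\lfloor\tau_in/2\rfloor$ pairs to sensor $i$. It encodes
its message into a codeword of this length and of power at most
$qP$. In the first slot of each of its pairs, it alone transmits,
sending one code symbol $X$. In the second slot, each other sensor
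$j$ sends $\beta(h_{ij}X+Z_j)$, where
\begin{align}
\beta^2=\frac P{N(1+h_u^2P)}.
\end{align}
Averaged over the block, sensor $i$ spends power at most
$\tau_iqP/2\le P/(2N)$ on its own codeword, and at most
$\beta^2(h_u^2qP+1)/2\le P/(2N)$ on relaying. So the power
constraints hold.

In the second slot the collector receives
\begin{align}
\beta\Big(\sum_{j\ne i}h_{ij}h_{j0}\Big)X
+\beta\sum_{j\ne i}h_{j0}Z_j+Z_0,
\end{align}
where the sums run over sensors. This is a memoryless scalar
Gaussian channel with signal-to-noise ratio at least
\begin{align}
\frac{\beta^2(N-1)^2h_l^4\,qP}{1+\beta^2Nh_u^2}
=\frac{h_l^4(N-1)^2\,qP^2}{N(1+2h_u^2P)}
\ge c_h\,q\,\frac{NP^2}{1+P}.
\end{align}
Its capacity is thus at least $2C(q)$ per pair, which gives sensor
$i$ at least $\tau_iC(q)>R_i$ per channel use as $n\to\infty$. The
coding theorem for the Gaussian channel, with maximal error
probability, and a union bound over the $N$ sensors finish the
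proof.

\subsection{Proof of Theorem \ref{upper}}\label{pfupper}
Fix $0<\kappa<1$ and set
\begin{align}
m=\frac{\kappa M}{2c_x},\qquad q=\theta=d\,m^{-x}.
\end{align}
Then $q\le1$ for large $N$. By (\ref{delta}) and the hypothesis,
$\delta^2/\theta=O(N^{-\alpha}m^x)=o(m)$. By Lemma~\ref{sums},
$F(\theta)\sim c_xm$ and $G(\theta)\sim c_xm/x$. Lemma~\ref{source}
therefore gives
\begin{align}
\sum_ir_i\le(\kappa+o(1))\frac M4,\qquad
D_a(\theta)\sim\frac d{T_0}\,\frac{c_x}x\,m^{1-x}
=\frac d{T_0}\,\frac{2^{x-1}c_x^x}x\,(\kappa M)^{1-x}.
\end{align}
Since $\log(1/q)=O(\log M)$, we have $C(q)\sim M/4\to\infty$. So for
large $N$,
\begin{align}
\sum_ir_i<C(q),\qquad
\max_ir_i\le\frac{\bar KT_0}{2qN}<\frac{C(q)}{qN},
\end{align}
and Lemma~\ref{channel} applies to some rates $R_i>r_i$.

Fix such an $N$ and a source code from Lemma~\ref{source}. Apply the
source code to successive blocks, and send the resulting indices
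with the channel code. The maximal error probability $p_e$ tends to
zero as the number of blocks grows, however the indices are
correlated. The source decoder has finitely many possible outputs on
each block, so channel errors change the reconstruction by only
$O(p_e)$ in mean square. Hence $D^N\le D_a(\theta)$. Let
$N\to\infty$ and then $\kappa\to1$.

\begin{thebibliography}{99}
\bibitem{LU} N.~Liu and S.~Ulukus. Dense Gaussian sensor networks:
Minimum achievable distortion and the order optimality of
separation. arXiv:cs/0611095, 2006.

\bibitem{LUa} N.~Liu and S.~Ulukus. Optimal distortion-power
tradeoffs in sensor networks: Gauss-Markov random processes.
arXiv:cs/0604040, 2006.

\bibitem{LUb} N.~Liu and S.~Ulukus. Optimal distortion-power
tradeoffs in Gaussian sensor networks. arXiv:cs/0605116, 2006.

\bibitem{GV} M.~Gastpar and M.~Vetterli. On the capacity of large
Gaussian relay networks. \emph{IEEE Trans. Inform. Theory},
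51(3):765--779, 2005.

\bibitem{LUj} N.~Liu and S.~Ulukus. Scaling laws for dense Gaussian
sensor networks and the order optimality of separation. \emph{IEEE
Trans. Inform. Theory}, 53(10), 2007.

\bibitem{KLXL} A.~Kashyap, L.~A. Lastras-Monta\~no, C.~Xia, and
Z.~Liu. Distributed source coding in dense sensor networks.
arXiv:0710.3974, 2007.

\bibitem{NP} D.~L. Neuhoff and S.~S. Pradhan. Information rates of
densely sampled data: Distributed vector quantization and scalar
quantization with transforms for Gaussian sources. \emph{IEEE Trans.
Inform. Theory}, 59(9), 2013.

\bibitem{BH} J.-C. Bourin and F.~Hiai. Norm and anti-norm
inequalities for positive semi-definite matrices. arXiv:1012.5171,
2010.

\bibitem{SKF} M.~W. Seeger, S.~M. Kakade, and D.~P. Foster.
Information consistency of nonparametric Gaussian process methods.
\emph{IEEE Trans. Inform. Theory}, 54(5), 2008.

\bibitem{JAT} D.~Janz, A.~Akhavan, and A.~B. Tsybakov. Maximum
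effective dimension and information gain. arXiv:2608.24450, 2026.

\bibitem{Berger} T.~Berger. \emph{Rate Distortion Theory: A
Mathematical Basis for Data Compression}. Prentice-Hall, 1971.

\bibitem{Berger2} T.~Berger. Multiterminal source coding. In
G.~Longo, editor, \emph{The Information Theory Approach to
Communications}. Springer, 1978.

\bibitem{Tung} S.-Y. Tung. \emph{Multiterminal Source Coding}. PhD
thesis, Cornell University, 1978.

\bibitem{Oohama} Y.~Oohama. Distributed source coding of correlated
Gaussian sources. arXiv:1007.4418, 2010.
\end{thebibliography}

\end{document}
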